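# Sharp Information Cost Tradeoffs for Augmented Index, with Applications to Streaming Language Recognition

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give three results on AUGMENTED-INDEX and the streaming problems that depend on it. First, we determine the tradeoff between the players' information costs, for every error $\varepsilon<1/2$. If Bob reveals $b$ bits, then Alice must reveal $\Theta(n/2^{b/(1-2\varepsilon)})$ bits, up to an additive constant; for small error we also find the leading constant, $1/e$. The best previous bound was $n/2^{O(b)}$. Second, we show that recognizing DYCK(2) in one pass requires $\Omega(\sqrt{N\log N})$ space even with constant error, which is optimal. Third, we determine, up to logarithmic factors, how the quantum tradeoff depends on the number of messages, and we show that the quantum $p$-pass space complexity of DYCK(2) is $\widetilde\Theta(\sqrt N/p^2)$.

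# 1 Introduction

When two parties compute a function together, one of them can often disclose less if the other discloses more. Chakrabarti, Cormode, Kondapally and McGregor [5] proved a tradeoff of this kind for AUGMENTED-INDEX. They deduced that a $p$-pass algorithm for DYCK(2), the language of well-nested strings over two kinds of brackets, needs $\Omega(\sqrt N/p)$ space on inputs of length $N$. In this paper we find the sharp form of their tradeoff, and we close two gaps in the streaming complexity of DYCK(2).

**Background, Augmented Index, and a Sharp Tradeoff.** In AUGMENTED-INDEX, Alice holds $x\in\{0,1\}^n$. Bob holds an index $k$, the prefix $x_{<k}$, and a bit $c$. They must decide whether $x_k=c$. The applications require information to be measured under an "easy" distribution, on which the equality always holds.

The main theorem of [5] states that, at error $1/\log^2 n$, Alice reveals $\Omega(n)$ bits or Bob reveals $\Omega(1)$ bits. Jain and Nayak [7], in concurrent work, obtained this conclusion for every constant error below $1/4$. It was conjectured in [5] that if Bob reveals $b$ bits then Alice reveals $n/2^{\widetilde O(b)}$. Chakrabarti and Kondapally [6] confirmed this with the bound $n/2^{O(b)}$, matching the form known for INDEX [8]. To our knowledge this is the strongest earlier result. It leaves the constant in the exponent open, so for $b=\Theta(\log n)$ it locates Alice's cost only within a polynomial factor.

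Our main theorem removes this uncertainty. Theorem 2.3 is the precise version.

**Theorem 1.1** (Informal)**.** *Fix an error $\varepsilon<1/2$. If Bob may reveal $b$ bits, the least that Alice must reveal is $\Theta(n/2^{b/(1-2\varepsilon)})$, provided this quantity exceeds a suitable constant. At error $1/\log^2 n$ it is $(1/e+o(1))\,n/2^b$, provided $b$ and $\log n-b$ both tend to infinity.*

In the other direction, given Alice's cost $a$, we determine Bob's optimal cost to within $h(2\varepsilon)\cdot 2+3(a+1)/n$ bits, where $h$ is the binary entropy function.

For quantum protocols with $r$ messages, Nayak and Touchette [12] proved that Alice reveals $\Omega(n/r^2)$ or Bob reveals $\Omega(1/r^2)$. We improve these bounds to $\Omega(n/r)$ and $\Omega(1/r)$. We also give a protocol in which Bob reveals nothing and Alice reveals $O(n\log r/r)$. The dependence on $r$ is therefore inherent, a possibility raised in [7].

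**Ramifications: Streaming Language Recognition.** Magniez, Mathieu and Nayak [11] recognize DYCK(2) in one pass with $O(\sqrt{N\log N})$ bits. Their matching lower bound requires error at most $1/(N\log N)$, and for constant error the best bound was $\Omega(\sqrt N)$ [7]. We prove $\Omega(\sqrt{N\log N})$ for constant error.

For quantum algorithms with $p$ passes, the known lower bound is $\Omega(\sqrt N/p^3)$ [12]. We prove $\Omega(\sqrt N/p^2)$, and we give an algorithm that meets this bound up to polylogarithmic factors.

**Highlights.** Section 2 contains the main proof. Its starting point is the weakened rectangle property of [5]. Instead of isolating one good transcript, we attach a weight to each position of $x$, for every transcript. Alice's cost is exactly the expected weight to the right of $k$, and correctness forces position $k$ itself to be heavy. Alice can therefore guess $k$ by scanning the heavy positions from right to left. The quality of her guess gives the sharp bound on Bob's cost.

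Section 3 supplies the direct sum step, and Section 4 treats DYCK(2). Our quantum lower bounds rest on the $\Omega(1/r)$ bound for the information cost of AND. That bound was proved up to polylogarithmic factors by Braverman et al. [3], and in full by Yao and Zhou [14], who use a variational method. We claim no priority for it, although Appendix B proves the form we need. Our quantum contributions are its transfer to AUGMENTED-INDEX and the two upper bounds.

# 2 Augmented Index and a Sharp Information Cost Tradeoff

Write $y=(k,x_{<k},c)$ for Bob's input and $\mathrm{AI}_n(x,y)=x_k\oplus c$. Protocols may use public and private coins. The transcript $T$ comprises the public coins, the messages and the output bit.

Logarithms are binary, and $z_+=\max\{z,0\}$. Let
$$g(z)=(z+1)\log(z+1)-z\log z=\int_z^{z+1}\log(eu)\,du .$$
This is the entropy of a geometric variable on $\{0,1,\dots\}$ with mean $z$, and no variable on that set with mean at most $z$ has larger entropy. The integral shows that $\log(ez)\le g(z)\le\log(e(z+\frac12))$.

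**Definition 2.1.** Let $\mu$ be the uniform distribution on $(x,k,c)$, and let $\mu_i$ be $\mu$ conditioned on $\mathrm{AI}_n=i$. For $(X,Y)\sim\mu_0$, the information costs of a protocol $P$ are
$$\mathrm{icost}^A(P)=\mathrm I(T:X\mid Y),\qquad \mathrm{icost}^B(P)=\mathrm I(T:Y\mid X).$$

These are the costs used in [7]. The first version of [5] does not condition Alice's cost on the prefix. That can only increase her cost, so our lower bounds apply to that definition too.

We need one elementary inequality.

**Lemma 2.2.** *If $\theta\in(0,1]$ and $0<\phi\le 2-1/\theta$, then $\phi\log(1-h(\theta))\ge-2h(\phi)$.*

*Proof.* Put $u=1-\phi$. Since $1-h$ increases on $[\frac12,1]$, we may assume that $\theta=1/(1+u)$.

If $u\le 1/9$, then $1-\theta\le\min\{u,1/10\}$, so $h(\theta)\le\min\{h(\phi),1/2\}$. Concavity gives $\log(1-z)\ge-2z$ on $[0,\frac12]$, and the claim follows.

Now let $u\ge1/9$. Pinsker's inequality gives $1-h(\theta)\ge\phi^2/(2\ln 2\cdot(1+u)^2)$, while $2^{-2h(\phi)/\phi}=\phi^2u^{2u/(1-u)}$. So it suffices to show that $F(u):=(1+u)u^{u/(1-u)}\le(2\ln2)^{-1/2}$. We have
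$$(\ln F)'(u)=\frac1{(1-u)^2}\Big(\frac{2(1-u)}{1+u}+\ln u\Big)\le0,$$
and $F(1/9)=\frac{10}9\,3^{-1/4}<0.845<(2\ln 2)^{-1/2}$. □

**Theorem 2.3** (Main Theorem; formal version of Theorem 1.1)**.** *Let $0\le\varepsilon<1/2$ and $\eta=1-2\varepsilon$.*

*(i) If a protocol for $\mathrm{AI}_n$ has error at most $\varepsilon$ under $\mu$, and its costs are $a$ for Alice and $b$ for Bob, then*
$$b\ \ge\ \eta\big(\log n-g(a/\eta)\big)-2h(\eta). \tag{1}$$
*Consequently,*
$$a+\frac\eta2\ \ge\ \frac\eta e\,2^{-2h(\eta)/\eta}\cdot\frac n{2^{b/\eta}}\ \ge\ \Big(\frac\eta e\Big)^3\frac n{2^{b/\eta}}. \tag{2}$$

*(ii) For every $a\ge0$, some protocol with worst-case error $\varepsilon$ has $\mathrm{icost}^A\le a$ and*
$$\mathrm{icost}^B\le\eta\big(\log n-g(a/\eta)\big)+3(a+1)/n .$$

*(iii) For every $b\ge0$, some protocol with worst-case error $\varepsilon$ has $\mathrm{icost}^B\le b$ and $\mathrm{icost}^A\le\eta n/2^{b/\eta}$.*

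The first claim of Theorem 1.1 follows from (2) and (iii). The second follows from (2) and (ii), because at error $1/\log^2n$ we have $h(\eta)=o(1)$ and $b/\eta=b+o(1)$ for $b\le\log n$.

*Proof of (i).* By the rectangle property for randomized protocols ([1]; see [5, Lemma 2.5]), each transcript $t$ satisfies
$$\Pr[T=t\mid x,y]=\alpha_t(x)\beta_t(y)$$
for all legal inputs and some nonnegative functions $\alpha_t,\beta_t$. Scale these so that $\alpha_t$ is a probability distribution on $\{0,1\}^n$. For a shorter string $u$, let $\alpha_t(u)$ be the probability of the prefix $u$.

**Definition 2.4.** For $j\in[n]$, let $\theta_j=\alpha_T(X_{\le j})/\alpha_T(X_{<j})$. The *weight* of position $j$ is $w_j=1-h(\theta_j)$. For $0\le k\le n$, let $W_k=\sum_{j>k}w_j$.

All these quantities are functions of $(X,T)$. Lemma 2.5 below shows that, under $\mu_0$,
$$\mathbb E\,W_K=a\qquad\text{and}\qquad \mathbb E\,(2-1/\theta_K)_+\ge\eta .$$
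Let $\Phi$ be $(2-1/\theta_K)_+$ multiplied by a constant in $(0,1]$, chosen so that $\mathbb E\,\Phi=\eta$.

We now construct Alice's guess for $K$. Fix $\rho\in(0,1)$ and put $q_k=(1-\rho)w_k\rho^{W_k}$. Concavity gives $(1-\rho)w\le1-\rho^w$ for $w\in[0,1]$. Hence $q_k\le\rho^{W_k}-\rho^{W_{k-1}}$, and so $\sum_kq_k\le1$. The numbers $(1-\eta)/n+\eta q_k$ thus form a subprobability distribution on $[n]$ that is determined by $(X,T)$. By Gibbs' inequality,
$$b=\log n-\mathrm H(K\mid X,T)\ \ge\ \mathbb E\log(1-\eta+\eta nq_K).$$

Next we apply concavity of the logarithm, with weights $1-\Phi$ and $\Phi$. Terms with coefficient zero are read as zero.
$$\begin{aligned}
\log(1-\eta+\eta nq_K)&\ge(1-\Phi)\log\frac{1-\eta}{1-\Phi}+\Phi\log\frac{\eta nq_K}{\Phi}\\
&=(1-\Phi)\log(1-\eta)+\Phi\log\big(\eta n(1-\rho)\big)+\Phi W_K\log\rho+\Phi\log w_K+h(\Phi)\\
&\ge(1-\Phi)\log(1-\eta)+\Phi\log\big(\eta n(1-\rho)\big)+W_K\log\rho-h(\Phi).
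\end{aligned}$$
The last line uses $\Phi\le1$ and Lemma 2.2. Taking expectations, and using $\mathbb E\,h(\Phi)\le h(\eta)$, we get
$$b\ \ge\ \eta\log n+\eta\log(1-\rho)+a\log\rho-2h(\eta).$$
Choose $\rho=a/(a+\eta)$, or let $\rho\to0$ if $a=0$. The two middle terms then sum to $-\eta g(a/\eta)$, which proves (1).

Finally, (2) follows from $g(z)\le\log(e(z+\frac12))$ and $2^{-h(\eta)/\eta}=\eta(1-\eta)^{(1-\eta)/\eta}\ge\eta/e$. □

It remains to justify the two facts about the weights.

**Lemma 2.5** (Weight Lemma)**.** *Under $\mu_0$, the following hold.*

*(a) Given $(Y,T)$, the suffix $X_{>K}$ has law $\alpha_T(\cdot\mid X_{\le K})$.*

*(b) $\mathrm{icost}^A(P)=\mathbb E\,W_K$.*

*(c) If $P$ has error at most $\varepsilon$ under $\mu$, then $\mathbb E\,(2-1/\theta_K)_+\ge1-2\varepsilon$.*

*Proof.* Under $\mu_0$, knowing $Y$ is the same as knowing $(K,X_{\le K})$. Given $Y$, the suffix is uniform and $\beta_t(Y)$ is fixed, so Bayes' rule gives (a). The chain rule then gives $\mathrm H(X\mid Y,T)=\mathbb E\sum_{j>K}h(\theta_j)$. Since $\mathrm H(X\mid Y)=\mathbb E(n-K)$, we obtain (b).

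For (c), let $P_i$ be the law of $(T,Y)$ under $\mu_i$. For $y=(k,u,c)$, summing over suffixes gives
$$P_0(t,y)=\frac{\alpha_t(uc)\,\beta_t(y)}{n2^n},\qquad P_1(t,y)=\frac{\alpha_t(u\bar c)\,\beta_t(y)}{n2^n}.$$
On the support of $P_0$, the ratio $P_1/P_0$ is therefore $(1-\theta_K)/\theta_K$. The total variation distance between the two laws is
$$\mathbb E_{P_0}(1-P_1/P_0)_+=\mathbb E\,(2-1/\theta_K)_+ .$$
The output distinguishes the two laws with average error at most $\varepsilon$, so this distance is at least $1-2\varepsilon$. □

## 2.1 Matching Protocols

*Proof of Theorem 2.3 (ii) and (iii).* With probability $1-\eta$, decided publicly, the players output a fair coin. Otherwise they run one of the errorless protocols below. The error is then $\varepsilon$ on every input, and both costs are multiplied by $\eta$. In the errorless protocols the output is constant under $\mu_0$, so it costs nothing.

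For (ii), put $z=a/\eta$. Bob privately draws a geometric variable $Z$ with mean $z$ and sends $S=\min\{k+Z,n\}$. Alice replies with $x_{\le S}$, and Bob answers. Alice's cost is $\mathbb E(S-K)\le z$. Bob's cost is at most $\mathrm I(K+Z:K)=\mathrm H(K+Z)-g(z)$.

If $z=0$ we are done. Otherwise let $\rho=z/(z+1)$, and compare the law of $K+Z$ with the distribution $i\mapsto\rho^{(i-n)_+}/(n+z)$ on the positive integers. We have
$$\mathbb E(K+Z-n)_+=\frac1n\sum_{d=0}^{n-1}\rho^dz\le \frac{z(z+1)}n ,$$
so Gibbs' inequality gives
$$\mathrm H(K+Z)\le\log(n+z)+\frac{z(z+1)}n\log\Big(1+\frac1z\Big)\le\log n+\frac{(2z+1)\log e}n .$$
Multiplying by $\eta$ proves (ii).

For (iii) we use the standard protocol. Split $[n]$ into $D=\lfloor2^{b/\eta}\rfloor$ intervals of size at most $\lceil n/D\rceil$. Bob names the interval containing $k$, and Alice sends its bits. Bob's cost is at most $\log D$. Alice's is at most $(\lceil n/D\rceil-1)/2\le n/2^{b/\eta}$. □

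## 2.2 When Alice Speaks First

One-pass algorithms give rise to protocols in which Alice sends a message, Bob replies, and Alice announces the output. For these, Bob must reveal much more. Magniez et al. [11] proved this for polynomially small error. A variant of our weights handles constant error.

**Theorem 2.6.** *Suppose a protocol of this form has error at most $\varepsilon=(1-\eta)/2<1/2$ under $\mu$, and Alice's first message has $s\le\eta^2n/32$ bits. Then $\mathrm{icost}^B\ge(\eta/16)\log n-O_\eta(1)$.*

*Proof.* Let $T'$ be $T$ without the output bit, and define $\theta'_j$ from $T'$ as in Definition 2.4. Here $\alpha_{T'}$ is the posterior law of $X$ given the public coins and the first message. The index $K$ is independent of $X$, these coins and this message, so $\mathbb E[1-h(\theta'_K)]\le s/n$. By Pinsker's inequality,
$$\mathbb E|\theta'_K-\tfrac12|\le\sqrt{s/(2n)}\le\eta/8 .$$
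On the other hand, $(2-1/\theta)_+\le4|\theta-\frac12|$, so Lemma 2.5(c) gives $\mathbb E|\theta_K-\frac12|\ge\eta/4$. Call $j$ *heavy* if $|\theta_j-\theta'_j|\ge\eta/16$. Since $\mathbb E|\theta_K-\theta'_K|\ge\eta/8$, position $K$ is heavy with probability at least $\eta/16$.

Let $d_j$ be the Kullback–Leibler divergence of Bernoulli$(\theta_j)$ from Bernoulli$(\theta_j')$. Apply Lemma 2.5(a) to both $T$ and $T'$. The chain rule gives
$$\mathbb E\sum_{j>K}d_j=\mathrm I(T:X\mid Y,T')\le1 .$$
A heavy position has $d_j\ge\eta^2/128$. So the number $J$ of heavy positions to the right of $K$ satisfies $\mathbb E J\le128/\eta^2$.

If $K$ is heavy, then it is determined by $(X,T,J)$. Therefore
$$\mathrm H(K\mid X,T)\le1+g(128/\eta^2)+(1-\eta/16)\log n .\qquad□$$

## 2.3 Quantum Protocols

We use the model of [12] and the information cost of Touchette [13]. The players may share a pure entangled state. They keep their input registers and apply isometries controlled on them. At the end, one player measures to obtain the output.

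A reference register $R$ purifies $\mu_0$, so the inputs start in the state $(n2^n)^{-1/2}\sum_{x,k}|x,k\rangle_R|x\rangle|y\rangle$. While message $M_i$ is in transit, Alice holds registers $\mathcal A_i$ and Bob holds $\mathcal B_i$. Define
$$\mathrm{qic}^A=\sum_{i\text{ from Alice}}\mathrm I(R:M_i\mid\mathcal B_i),\qquad\mathrm{qic}^B=\sum_{i\text{ from Bob}}\mathrm I(R:M_i\mid\mathcal A_i).$$

**Theorem 2.7.** *Let $n$ be even. Every $r$-message quantum protocol for $\mathrm{AI}_n$ with worst-case error $(1-\eta)/2<1/2$ satisfies*
$$4\,\mathrm{qic}^A/n+\mathrm{qic}^B=\Omega(\eta^2/r).$$
*For every even $r\ge4$, some errorless $r$-message protocol has $\mathrm{qic}^B=0$ and $\mathrm{qic}^A=O(n\log r/r)$.*

We use the AND bound (cf. [3, 14]) in the following form, proved in Appendix B.

**Lemma 2.8.** *Suppose an $r$-message quantum protocol computes $u\wedge v$ with worst-case error $(1-\eta)/2<1/2$. Let $U$ and $V$ be uniform classical bits. Let $\delta$ be the sum of $\mathrm I(U:M_i\mid\mathcal B_i)$ over Alice's messages, on input $(U,0)$. Let $\gamma$ be the sum of $\mathrm I(V:M_i\mid\mathcal A_i)$ over Bob's messages, on input $(0,V)$. Then $\delta+\gamma=\Omega(\eta^2/r)$.*

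*Proof of Theorem 2.7.* As in [7, 12], we take one index from each half of $[n]$. Fix $j\le n/2<l$ and $z\in\{0,1\}^l$, and define a protocol for AND as follows.

- Alice sets $x_{<l}=z_{<l}$ and $x_l=z_l\oplus u$. She prepares $x_{>l}$ maximally entangled with a register $R_{>l}$, which she keeps.
- Bob uses $(j,z_{<j},z_j)$ if $v=0$, and $(l,z_{<l},z_l)$ if $v=1$.

The inputs are legal and $\mathrm{AI}_n=u\wedge v$, so Lemma 2.8 applies. We bound the averages of $\delta$ and $\gamma$ over independent uniform choices $J,L,Z$ of $j,l,z$.

Consider a message of Alice, and obtain classical $X,K$ by measuring $R$. Its average contribution to $\delta$ is
$$\mathbb E_{j,l}\,\mathrm I(X_l:M_i\mid\mathcal B_i,X_{<l},K=j)\le\frac2n\,\mathbb E_j\,\mathrm I(X:M_i\mid\mathcal B_i,K=j)\le\frac4n\,\mathrm I(R:M_i\mid\mathcal B_i),$$
by the chain rule, nonnegativity of conditional mutual information, and data processing.

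For a message of Bob, apply the following channel to $R$. Measure $K$. If $K\le n/2$, set $V=0$ and $J=K$, and draw $L$ from the upper half. Otherwise set $V=1$ and $L=K$, and draw $J$ from the lower half. Measure the first $L$ qubits of $x$ in $R$ to get $Z$, and keep the others as $R_{>L}$.

The variables $V,J,L,Z$ then have the required distribution. Given their values, the remaining state is exactly that of the AND protocol on input $(0,V)$. So the average contribution of this message to $\gamma$ is
$$\mathrm I(V:M_i\mid\mathcal A_i,R_{>L},J,L,Z)\le \mathrm I(V,R_{>L},J,L,Z:M_i\mid\mathcal A_i)\le\mathrm I(R:M_i\mid\mathcal A_i).$$
Summing over the messages proves the lower bound.

The upper bound uses the Zeno effect, as in interaction-free measurement [10]. Rotation by $\vartheta$ maps $|0\rangle$ to $\cos\vartheta|0\rangle+\sin\vartheta|1\rangle$. Put $\vartheta=\pi/r$. Starting from $|0^n\rangle$, the players repeat two steps $r/2$ times.

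1. Alice rotates each qubit $j$ by $\vartheta x_j$ and sends all $n$ qubits.
2. Bob rotates qubit $k$ by $-\vartheta c$, swaps every other qubit with a fresh $|0\rangle$, and returns the $n$ qubits.

Qubit $k$ ends at angle $(x_k-c)\pi/2$, so Alice's final state is $|0^n\rangle$ if $x_k=c$ and is orthogonal to it otherwise. Under $\mu_0$ each message of Bob is $|0^n\rangle$, so $\mathrm{qic}^B=0$. Each message of Alice costs at most twice its entropy, which is at most $n\,h(\sin^2\vartheta)=O(n\log r/r^2)$. □

# 3 A Direct Sum Argument

In MULTI-AI$_{m,n}$ [5, 11], players $A_i$ and $B_i$ hold the two sides of the $i$th of $m$ instances of $\mathrm{AI}_n$. The goal is the OR of the answers. In each round, a message of $s$ bits or qubits travels along the route
$$A_1\to B_1\to\dots\to A_m\to B_m\to A_m\to A_{m-1}\to\dots\to A_1 .$$
At each turn a player sees only its own input and the incoming message; classical players also have public coins. After $p$ rounds, $A_1$ answers. Fix a worst-case error $\varepsilon<1/2$.

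**Theorem 3.1.** *For large $n$, a classical one-round protocol for MULTI-AI$_{m,n}$ needs $s=\Omega(\min\{n,m\log n\})$. For even $n$, a quantum $p$-round protocol needs $s=\Omega(\min\{m,n\}/p^2)$.*

The reduction to one instance is known [5, 11, 12]. We prove it in Appendix A.

**Theorem 3.2** (Direct sum)**.** *A classical one-round protocol for MULTI-AI$_{m,n}$ yields a protocol for $\mathrm{AI}_n$ of the form in Section 2.2, with an $s$-bit first message and $\mathrm{icost}^B\le s/m$. A quantum $p$-round protocol yields a $2p$-message protocol with $\mathrm{qic}^A\le2ps$ and $\mathrm{qic}^B\le2ps/m$. In both cases the error does not increase.*

*Proof of Theorem 3.1.* In the classical case, Theorem 2.6 gives $s=\Omega(n)$ or $s/m=\Omega(\log n)$. In the quantum case, Theorem 2.7 gives $8ps/n+2ps/m=\Omega(1/p)$. □

# 4 Streaming Language Recognition

All passes run from left to right. A quantum algorithm applies to its memory an arbitrary channel that depends on the current letter, position and pass. Space counts both bits and qubits. We assume that $N$ is even.

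**Theorem 4.1.** *For every constant error below $1/2$, recognizing DYCK(2) requires $\Omega(\sqrt{N\log N})$ space classically in one pass, and $\Omega(\sqrt N/p^2)$ space quantumly in $p$ passes.*

*Proof.* We use the reduction of [11], in which bits name the two kinds of bracket.

- On the forward sweep, $A_i$ supplies openers for $x_n,\dots,x_1$.
- $B_i$ supplies closers for $x_1,\dots,x_{k-1},c$, then the corresponding openers in reverse order, then $n-k$ copies of "()".
- On the return sweep, $A_i$ supplies closers for $x_1,\dots,x_n$.

The word has length $4mn$, and we pad it with copies of "()". It lies in DYCK(2) exactly when every instance has answer 0. Passing the algorithm's memory along the route therefore solves MULTI-AI$_{m,n}$. Apply Theorem 3.1 with $m=\lfloor N/(4n)\rfloor$, taking $n=\Theta(\sqrt{N\log N})$ in the classical case and an even $n=\Theta(\sqrt N)$ in the quantum case. □

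By the reductions in [5, Section 4], both bounds also hold for passive checking of stacks, deques and priority queues. Those reductions need only the current nesting depth, which each player can compute.

## 4.1 A Matching Quantum Algorithm

**Theorem 4.2.** *For $1\le p\le N^{1/4}$, a quantum algorithm recognizes DYCK(2) with error at most $1/3$, using $O(p)$ passes and $(\sqrt N/p^2)\,\mathrm{polylog}\,N$ space.*

**Overview of the Algorithm.** The *height* of a prefix is its number of openers minus its number of closers. We reject unless all heights are nonnegative and the final height is zero. Every letter then has a partner. The *level* of a pair, and of its two letters, is the height just after its opener.

Give "(" the *value* $1$, give ")" the value $-1$, and give square brackets the value $0$. A pair is *bad* if its values have nonzero sum. We must decide whether a bad pair exists.

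Pad the input so that $N$ is a power of two. Cut it into blocks of length $L$, a power of two in $[\sqrt N,2\sqrt N]$. We use the Zeno effect for pairs inside a block and quantum search for the other pairs. The blocks, dyadic windows and fingerprints are adapted from [11].

**Lemma 4.3.** *In $p$ passes and $(L/p^2)\,\mathrm{polylog}\,N$ space, one can decide with error at most $1/10$ whether some block contains a bad pair.*

*Proof.* We perform, in parallel, one run for each $d\in\{2,4,\dots,L\}$ and each $\vartheta\in\{2^{-i}/p:0\le i\le\log N\}$. A *window* is an aligned interval of length $d$, with halves $\beta$ and $\beta'$. Suppose for now that we have one qubit, initially $|0\rangle$, for each window and level. In each pass, each window is processed as follows.

1. Each letter of $\beta$, except closers whose partner precedes $\beta$, rotates the qubit of its level by $\vartheta$ times its value.
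2. Each closer in $\beta'$ whose partner lies in $\beta$ does the same.
3. At the end of $\beta'$, reset to $|0\rangle$ the qubits at levels where an opener of $\beta$ is still unclosed.

These conditions can be read from the current height and the running minima of the height in $\beta$ and $\beta'$. After $p$ passes, we measure all qubits and reject if any is $1$.

Suppose that no half-window contains a bad pair, and that the windows contain $E$ bad pairs in total. The rotations of a pair inside $\beta$ cancel, and each level has at most one pair crossing from $\beta$ to $\beta'$. So $E$ qubits gain the angle $\pm\vartheta$ in every pass and are never reset. Every other qubit ends its window in $|0\rangle$. At any moment, at most $d$ of these other qubits have a nonzero angle, and that angle is $\vartheta$.

Thus the state is always a product state, with expected Hamming weight at most $L\vartheta^2+Ep^2\vartheta^2$. The run accepts with probability $\cos^{2E}(p\vartheta)\le\exp(-Ep^2\vartheta^2)$.

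If no block contains a bad pair, then $E=0$ in every run, and every run accepts. Otherwise, take the least $d$ for which a window contains a bad pair, and take $\vartheta$ with $1/4<Ep^2\vartheta^2\le1$. This run rejects with probability at least $1-e^{-1/4}$.

In all the runs just considered, the expected weight never exceeds $L/p^2+1$. By a Chernoff bound, at each step the weight exceeds a suitable $w=O(L/p^2+\log N)$ with probability at most $N^{-10}$. We therefore measure after each step whether the weight is at most $w$, and reject if it is not. The state then fits in $O(w\log N)$ qubits.

Each such check disturbs the ideal state by $O(N^{-5})$ in trace distance, and a run has $O(N^2)$ steps. The total effect is $o(1)$. A constant number of parallel repetitions completes the proof. □

**Lemma 4.4.** *Suppose no block contains a bad pair. In $O(p)$ passes and $O(\lceil N/(Lp^2)\rceil\log N)$ space, one can decide with error at most $1/10$ whether a bad pair exists.*

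*Proof.* For a block $\beta$, let $m_\beta$ be its minimum height, endpoints included. Let $S_\beta$ consist of:

- the letters of $\beta$, except closers whose partner precedes $\beta$; and
- the letters after $\beta$, up to the first moment, at or after the end of $\beta$, when the height is $m_\beta$.

The set $S_\beta$ is a union of pairs, and it includes every pair that opens in $\beta$. Put $f_\beta(\xi)=\sum_{S_\beta}\text{value}\cdot\xi^{\text{level}}$.

If there is no bad pair, every $f_\beta$ is zero. Otherwise, let $\beta$ be the last block in which a bad pair opens. All bad pairs in $S_\beta$ open in $\beta$ and close after it, so they have distinct levels. Hence $f_\beta$ is a nonzero polynomial of degree at most $N$ with coefficients in $\{0,\pm1\}$. For a random $\xi$ modulo a prime in $[N^2,2N^2]$, we have $f_\beta(\xi)\ne0$ with probability at least $1-1/N$.

Divide the blocks into at most $p^2$ groups of size at most $\lceil N/(Lp^2)\rceil$. Quantum search [2] finds a group with some $f_\beta(\xi)\neq0$, if there is one, using $O(p)$ queries. We implement a query with six forward passes.

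At the end of each block $\beta$, the algorithm knows $m_\beta$ and the block's own contribution to $f_\beta(\xi)$. These classical data do not depend on the group index, so erasing them does not disturb a superposition over groups. For each block of the queried group we keep a minimum, a counter and a sum.

1. The first pass adds $m_\beta$ to the minimum register.
2. The second pass counts the moments, from the end of $\beta$ onward, at which the height is $m_\beta$. It adds the block's own contribution to the sum, and adds each later term as long as the counter is zero. We then flip the phase if some sum is nonzero.
3. The third pass subtracts the counts.
4. The fourth pass repeats the counting and subtracts the terms from the sum.
5. The fifth pass subtracts the counts again.
6. The sixth pass subtracts $m_\beta$.

Every update is a controlled modular addition, and all work registers finish at zero. □

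**Finishing the Proof.** Run both tests and reject if either rejects. Since $L$ and $N/L$ are both $\Theta(\sqrt N)$, Theorem 4.2 follows. □

Three gaps remain open: the term $2h(\eta)$ in (1), the factor $\log r$ in Theorem 2.7, and the polylogarithmic factor in Theorem 4.2.

## A Proof of the Direct Sum Theorem

For $j\in[m]$, the protocol $P_j$ plants the given input as instance $j$. It draws the other instances from $\mu_0$, so they do not affect the answer. Alice plays the forward sweep up to $A_j$, and the whole return sweep. Bob plays $B_j,A_{j+1},\dots,B_m$. Each round takes one message in each direction.

*Classical case.* The strings $X^i$ for $i\ne j$ and the indices $K^i$ for $i<j$ are public, as are all coins of the given protocol. Bob draws the later indices privately. Let $M$ be the message of $B_m$. Alice's messages are determined by her input, the public coins and $M$, so
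$$\mathrm{icost}^B(P_j)=\mathrm I(M:K^j\mid X^1,\dots,X^m,K^{<j},\text{coins}).$$
Under $\mu_0$ the joint distribution of these variables does not depend on $j$. By the chain rule, the $m$ costs sum to at most $\mathrm H(M)\le s$. Take the best $j$.

*Quantum case.* Dilate every channel to an isometry. Let $E_i$ comprise the input registers of instance $i$, its reference $R^i$, and the environments of the forward turns of $A_i$ and $B_i$. Let $O$ comprise second copies of all the $X^i$ and the environments of the return sweep.

The purified instances $i\ne j$ are supplied as shared entanglement. Alice holds $O$, all $E_i$ with $i<j$, and the part $E'_j$ of $E_j$ that belongs to $A_j$. Bob holds the part of $E_j$ that belongs to $B_j$, and all $E_i$ with $i>j$.

Under $\mu_0$ the global state does not depend on $j$. For each message $M$ of $B_m$,
$$\sum_j\mathrm I(R^j:M\mid O,E_{<j},E'_j)\le\sum_j\mathrm I(E_j:M\mid O,E_{<j})=\mathrm I(E_{\le m}:M\mid O)\le2s .$$
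So some $P_j$ has $\mathrm{qic}^B\le2ps/m$. Alice sends $ps$ qubits, so $\mathrm{qic}^A\le2ps$. □

## B The Information Cost of AND

We track an operator that approximately converts one run of a protocol into another. The construction uses a variational formula for relative entropy in the style of Kosaki [9]. Comparing optimizers on nested systems is the idea behind stability results for data processing, such as [4]. Below, $U$ is a uniform classical bit that selects the vector $\psi_U$.

**Lemma B.1.** *To each pair of unit vectors $\psi_0,\psi_1$ on $S\otimes E$ one can assign an operator $\Gamma_S$ on $S$ with the following properties.*

*(a) $\|\Gamma_S\|\le4$. If $\psi_0=\psi_1$, then $\Gamma_S\psi_0=\psi_0$.*

*(b) Applying one isometry on $E$ to both vectors leaves $\Gamma_S$ unchanged. Applying isometries $V_0,V_1$ on $S$ to $\psi_0,\psi_1$ respectively changes it to $V_1\Gamma_SV_0^\dagger$.*

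*(c) For vectors on $S\otimes M\otimes E$, we have $\|(\Gamma_{SM}-\Gamma_S)\psi_0\|^2\le3\,\mathrm I(U:M\mid E)$.*

*Proof.* Adjoin a qubit $F$, and let $\rho$ be the reduced state of $(|0\rangle\psi_0+|1\rangle\psi_1)/\sqrt2$ on $FS$. Let $\sigma$ be $\rho$ with $F$ dephased. Then $\rho\le2\sigma$. In nats, $D(\rho\|\sigma)$ is the entropy of $\sigma$ minus that of $\rho$. Complementary parts of a pure state have equal entropy, so
$$D(\rho\|\sigma)=\ln2\cdot(1-\mathrm I(U:E)).\tag{3}$$

For $0<\lambda<1$, define
$$G_\lambda=\int_0^\infty e^{-\lambda\rho s}\,\lambda\rho\,e^{-(1-\lambda)\sigma s}\,ds,\qquad\Gamma_S=\frac1{\ln2}\int_0^1\langle1|_F\,G_\lambda\,|0\rangle_F\,\frac{d\lambda}\lambda .$$
Property (b) is immediate from these formulas.

For unit vectors $\alpha,\beta$, Cauchy–Schwarz and $\rho\le2\sigma$ give
$$|\langle\alpha|G_\lambda|\beta\rangle|^2\le\lambda^2\int_0^\infty\!\langle\alpha|\rho e^{-2\lambda\rho s}|\alpha\rangle\,ds\int_0^\infty\!2\langle\beta|\sigma e^{-2(1-\lambda)\sigma s}|\beta\rangle\,ds\le\frac\lambda{2(1-\lambda)} .$$
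Hence $\|\Gamma_S\|\le\pi/(\sqrt2\ln2)<4$. If $\psi_0=\psi_1$, let $\Pi$ project onto the support of their reduced state on $S$. Then $G_\lambda=\frac{2\lambda}{1+\lambda}|+\rangle\langle+|\otimes\Pi$, so $\Gamma_S=\Pi$. This proves (a).

For (c), consider the quadratic function
$$Q_\lambda(G)=\lambda\operatorname{Tr}[(I-G)^\dagger\rho(I-G)]+(1-\lambda)\operatorname{Tr}[G\sigma G^\dagger].$$
Let $(p_i,e_i)$ and $(q_j,f_j)$ be the eigenpairs of $\rho$ and $\sigma$. Put $c_{ij}=\langle e_i|f_j\rangle$ and $d_{ij}=\lambda p_i+(1-\lambda)q_j$. In the entries $G_{ij}=\langle e_i|G|f_j\rangle$,
$$Q_\lambda(G)=\sum_{i,j}\big(\lambda p_i|c_{ij}-G_{ij}|^2+(1-\lambda)q_j|G_{ij}|^2\big).$$
The entries of $G_\lambda$ are $\lambda p_ic_{ij}/d_{ij}$, with $0/0=0$. So $G_\lambda$ is a minimizer, with value $m_\lambda=\lambda(1-\lambda)\sum_{i,j}|c_{ij}|^2p_iq_j/d_{ij}$. Completing the square gives
$$Q_\lambda(G_\lambda+H)-m_\lambda\ge(1-\lambda)\operatorname{Tr}[H\sigma H^\dagger].\tag{4}$$
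Also, the scalar identity $p\ln(p/q)=\int_0^1\big(p-\frac{pq}{\lambda p+(1-\lambda)q}\big)\frac{d\lambda}\lambda$ gives
$$D(\rho\|\sigma)=\int_0^1\Big(\frac1\lambda-\frac{m_\lambda}{\lambda^2(1-\lambda)}\Big)d\lambda.\tag{5}$$

Now compare the systems $S$ and $SM$. We have $Q^{SM}_\lambda(G^S_\lambda\otimes I)=m^S_\lambda$. Put $H_\lambda=G^S_\lambda\otimes I-G^{SM}_\lambda$. By (3), (4) and (5),
$$\ln2\cdot\mathrm I(U:M\mid E)\ge\int_0^1\operatorname{Tr}[H_\lambda\sigma^{SM}H_\lambda^\dagger]\frac{d\lambda}{\lambda^2}\ge\frac12\int_0^1\big\|\langle1|H_\lambda|0\rangle\psi_0\big\|^2\frac{d\lambda}{\lambda^2}.$$
By Cauchy–Schwarz, the last expression is at least $\frac12(\ln2)^2\|(\Gamma_{SM}-\Gamma_S)\psi_0\|^2$. Since $2/\ln2<3$, we obtain (c). □

*Proof of Lemma 2.8.* For every message, in either direction, let $\delta_i=\mathrm I(U:M_i\mid\mathcal B_i)$ on input $(U,0)$, and let $\gamma_i=\mathrm I(V:M_i\mid\mathcal A_i)$ on input $(0,V)$.

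Bob's information about $U$ starts at zero and is never negative. It rises by $\delta_i$ when he receives $M_i$ and falls by $\delta_i$ when he sends $M_i$. So it ends at most $\delta$, and $\sum_i\delta_i\le2\delta$. Likewise $\sum_i\gamma_i\le2\gamma$. Therefore
$$\Delta:=\sum_i\big(\sqrt{3\delta_i}+\sqrt{3\gamma_i}\big)\le\sqrt{12r(\delta+\gamma)} .$$

Let $\psi_{uv}$ be the current state on input $(u,v)$. We treat writing down the inputs as the first local steps, so the four vectors begin equal. Let $\Gamma$ be the operator of Lemma B.1 on Alice's side for the pair $(\psi_{00},\psi_{10})$. Let $\Lambda$ be the one on Bob's side for $(\psi_{00},\psi_{01})$. We track the three norms
$$\|\psi_{10}-\Gamma\psi_{00}\|,\qquad\|\psi_{01}-\Lambda\psi_{00}\|,\qquad\|\psi_{11}-\Gamma\Lambda\psi_{00}\| .$$
By (a) they start at zero, and by (b) local steps preserve them.

Suppose that $M_i$ passes from Alice to Bob, changing the operators to $\Gamma'$ and $\Lambda'$. Since $\Lambda$ commutes with both $\Gamma$ and $\Gamma'$,
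$$(\Gamma\Lambda-\Gamma'\Lambda')\psi_{00}=\Lambda(\Gamma-\Gamma')\psi_{00}+\Gamma'(\Lambda-\Lambda')\psi_{00}.$$
By (a) and (c), the three norms grow by at most $\sqrt{3\delta_i}$, $\sqrt{3\gamma_i}$ and $4(\sqrt{3\delta_i}+\sqrt{3\gamma_i})$ respectively. Messages from Bob are symmetric. At the end, then,
$$\|\psi_{11}-\Lambda\psi_{10}\|\le8\Delta,\qquad\|\psi_{01}-\Lambda\psi_{00}\|\le\Delta .$$

We may assume that $\Delta\le1$ and, by symmetry, that Bob produces the output. Let $\Pi$ be his projector for the answer 1. By the quantum Pinsker inequality, his reduced states in $\psi_{00}$ and $\psi_{10}$ are within $O(\sqrt\delta)$ in trace norm. The operator $\Lambda^\dagger\Pi\Lambda$ acts on his side and has norm at most 16, so its expectations in these two states differ by $O(\sqrt\delta)$. Hence
$$\eta\le\|\Pi\psi_{11}\|^2-\|\Pi\psi_{01}\|^2=O(\Delta+\sqrt\delta)=O\big(\sqrt{r(\delta+\gamma)}\big).\qquad□$$
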